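\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{resthm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{remun}{Remark}
\newtheorem{question}{Question}
\renewcommand{\thequestion}{\Alph{question}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\sm}{\smallsetminus}
\newcommand{\diag}{\operatorname{diag}}

\title{Hyperbolic Sets That Constrain Their Dynamics,\\ and Some That Do Not}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a hyperbolic set in an $(n+1)$-manifold is a mixing codimension-1 expanding attractor or contracting repeller if and only if, as a topological space, it is a minimal $n$-dimensional lamination with Cantor transversals and contractible leaves. This strengthens a theorem of Brown. We also show that a mixing hyperbolic attractor in a 3-manifold, unless it lies in a $C^1$ surface, is an attractor or a repeller for every diffeomorphism for which it is hyperbolic. This fails in all higher dimensions. Finally, in each dimension at least 4 we construct a horseshoe that is hyperbolic but not locally maximal for a second diffeomorphism.
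\end{abstract}

\section{Introduction}

How much of the dynamics on a hyperbolic set can be recovered from the set alone? Fisher \cite{Fisher} proved that a nontrivial mixing hyperbolic attractor in a surface is an attractor or a repeller for any other diffeomorphism for which it is hyperbolic, and that this can fail in higher dimensions. Brown extended the positive result to codimension 1. Recall that a hyperbolic attractor $\Lambda\subset M$ is \emph{expanding} if $\dim\Lambda=\dim E^u$, and has \emph{codimension 1} if $\dim E^u=\dim M-1$. A \emph{contracting repeller} is an expanding attractor for the inverse map.

\begin{resthm}[Brown \cite{Brown}]
If $\Lambda\subset M$ is a mixing codimension-1 expanding attractor for a diffeomorphism $f$ of $M$, and is hyperbolic for a diffeomorphism $g$ of $M$, then it is a mixing codimension-1 expanding attractor or contracting repeller for $g$.
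\end{resthm}

The hypothesis concerns the smooth embedding of $\Lambda$, and the proof takes from $f$ both the tangent planes of $\Lambda$ and a transverse measure. Our main result removes $f$ altogether. Call a compact metrizable space an \emph{$n$-dimensional Cantor lamination}, $n\ge1$, if it is locally homeomorphic to the product of $\R^n$ and a Cantor set. Its path components are its \emph{leaves}, and it is \emph{minimal} if every leaf is dense.

\begin{thm}\label{thm:main}
Let $\Lambda$ be a compact hyperbolic set for a diffeomorphism $g$ of an $(n+1)$-manifold, $n\ge1$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\Lambda$ is a minimal $n$-dimensional Cantor lamination with contractible leaves.
\item[(b)] $\Lambda$ is a mixing codimension-1 expanding attractor or contracting repeller for $g$.
\end{enumerate}
\end{thm}

The leaves in (a) are not assumed to be smooth, or even locally flat. In particular, Brown's conclusion holds as soon as $\Lambda$ is \emph{homeomorphic} to an $n$-dimensional mixing expanding attractor in some manifold. Part of the conclusion holds for leaves of arbitrary topology.

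\begin{thm}\label{thm:measure}
Let $\Lambda$ be a compact hyperbolic set for a diffeomorphism $g$ of an $(n+1)$-manifold. Suppose that $\Lambda$ is a minimal $n$-dimensional Cantor lamination with a nonzero transverse measure. Then $\Lambda$ is an attractor or a repeller for $g$. Such a measure always exists if the leaves are simply connected.
\end{thm}

\begin{remun}
The product of a DA attractor in $\T^2$ and an Anosov automorphism of $\T^2$ is a non-expanding attractor in $\T^4$ with leaves $\R\times\T^2$. It is covered by Theorem \ref{thm:measure}, and it shows that contractibility cannot be omitted from Theorem \ref{thm:main}.
\end{remun}

Our other results concern the five questions posed in \cite{Brown}, numbered as in the arXiv version. Question 1 asks whether a mixing attractor that lies in no submanifold of lower dimension must remain an attractor or a repeller. We read ``submanifold'' as ``$C^1$ submanifold''. In 3-manifolds the answer is yes, with no assumption on the codimension.

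\begin{thm}\label{thm:three}
Let $\Lambda$ be a mixing hyperbolic attractor for a diffeomorphism $f$ of a 3-manifold $M$, and suppose $\Lambda$ is hyperbolic for a diffeomorphism $g$ of $M$. Then $\Lambda$ is mixing and locally maximal for $g$. It is an attractor or a repeller for $g$, unless $\dim\Lambda\le1$ and $\Lambda$ lies in a $C^1$ embedded surface.
\end{thm}

\begin{remun}
In every dimension $m\ge4$ the answer is no. Write $m=m_1+m_2$ with $m_i\ge2$, and let $\Lambda_i\subset\T^{m_i}$ be a mixing codimension-1 DA attractor for $f_i$. Then $\Lambda_1\times\Lambda_2$ is a mixing expanding attractor for $f=f_1\times f_2$. It is hyperbolic for $g=f_1\times f_2^{-1}$, but contains no stable or unstable manifold of $g$. At each point the limit directions of its chords span the tangent space of $\T^m$, so it lies in no $C^1$ submanifold of lower dimension. When $m_1=m_2=3$ we have $\dim E^u_f=4$ and $\dim E^u_g=\dim E^s_g=3$. So the unstable dimension can drop, even if $g$ may be replaced by its inverse. This answers the specific part of Question 2.
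\end{remun}

Brown also proved that in a surface, a nonwandering locally maximal hyperbolic set is locally maximal for every diffeomorphism for which it is hyperbolic. Questions 3 and 4, which are related to \cite[Problem 1.4]{Fisher}, ask whether this holds in all dimensions, at least for totally disconnected sets. Question 5 asks whether the nonwandering hypothesis can be dropped in surfaces. All three answers are negative.

\begin{thm}\label{thm:horseshoe}
Every manifold of dimension at least 4 has $C^\infty$ diffeomorphisms $f,g$ and a Cantor set $\Lambda$, hyperbolic for both, such that $\Lambda$ is locally maximal for $f$, the restriction $f|_\Lambda$ is conjugate to a full shift, and $\Lambda$ is not locally maximal for $g$.
\end{thm}

\begin{thm}\label{thm:surface}
Every surface has $C^\infty$ diffeomorphisms $f,g$ and a countable compact set, hyperbolic for both, that is locally maximal for $f$ but not for $g$.
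\end{thm}

The outline of the proof of Theorem \ref{thm:main} is that of \cite{Brown}: use a transverse measure, find a compact core in a boundary leaf, and count fixed points. What is new is that the measure is built from the topology and chosen to be an eigenvector of $g$, and that each step is carried out without tangent planes. The mechanism behind Theorems \ref{thm:horseshoe} and \ref{thm:surface} is a totally disconnected version of the quasi-Anosov example of Franks and Robinson \cite{FR}, and of Ma\~n\'e's realization of quasi-Anosov systems as hyperbolic sets \cite{Mane}.

We have not been able to settle the following.

\begin{question}
Is the transverse measure needed in Theorem \ref{thm:measure}?
\end{question}

\begin{question}
Can a nonwandering locally maximal hyperbolic set for $f$ be hyperbolic but not locally maximal for $g$ in a 3-manifold? Can this happen, in any dimension, if the set is an attractor for $f$, or if it is transitive for $g$?
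\end{question}

\section{Preliminaries.}

Manifolds are connected and have no boundary, and diffeomorphisms are $C^1$. A hyperbolic set $\Lambda$ for $g$ is compact and satisfies $g(\Lambda)=\Lambda$. Bundles and invariant manifolds refer to $g$ unless $f$ is indicated. We use an adapted metric and write
\[W^s_\delta(x)=\{y\mid d(g^kx,g^ky)<\delta\text{ for all }k\ge0\},\]
and similarly $W^u_\delta(x)$ with $g^{-1}$. For small $\delta$ these are discs that depend continuously on $x\in\Lambda$. There is $\lambda<1$ with $g(W^s_\delta(x))\subset W^s_{\lambda\delta}(gx)$ and $g^{-1}(W^u_\delta(x))\subset W^u_{\lambda\delta}(g^{-1}x)$, and such that $Dg^{-1}$ contracts $E^u$ by the factor $\lambda$.

We use the following standard facts; see \cite{KH}. The set $\Lambda$ is an attractor if and only if it contains its unstable manifolds. It is locally maximal if and only if it has \emph{local product structure}, meaning that the point $[x,y]=W^s_\delta(x)\cap W^u_\delta(y)$ lies in $\Lambda$ whenever $x,y\in\Lambda$ are close enough. In that case, by shadowing, periodic points are dense in the chain recurrent set of $g|_\Lambda$. A mixing expanding attractor of dimension $n\ge1$ is a minimal Cantor lamination whose leaves are its unstable manifolds, which are copies of $\R^n$ \cite{W74}.

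\begin{lem}\label{lem:finite}
If every point of $\Lambda$ has a neighborhood in $\Lambda$ contained in a local unstable manifold, then $\Lambda$ is finite.
\end{lem}
\begin{proof}
Finitely many such neighborhoods cover $\Lambda$. Their images under $g^{-k}$ also cover $\Lambda$, and have diameters tending to $0$.
\end{proof}

Let $\Lambda$ be a Cantor lamination; see \cite[Chapter 11]{CC} for background. A \emph{chart} is an open set $U\cong\R^n\times T$, with $T$ a Cantor set, together with the projection $\pi\colon U\to T$. The fibers of $\pi$ are the \emph{plaques}. Leaves always carry the manifold topology in which plaques are open. Plaques are the components of $U$. Hence, for two charts and any homeomorphism $h$ of $\Lambda$, near each point of $U\cap h^{-1}(U')$ we have
\begin{equation}\label{eq:theta}
\pi'\circ h=\theta\circ\pi,
\end{equation}
where $\theta$ is a homeomorphism between clopen subsets of $T$ and $T'$.

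Given a finite atlas, the maps $\theta$ obtained from $h=\mathrm{id}$ generate the \emph{holonomy pseudogroup} on the disjoint union of the transversals. If the leaves are simply connected, a holonomy map is the identity near each of its fixed points. A \emph{transverse measure} is a finite Borel measure $\nu$ invariant under holonomy. This notion does not depend on the atlas, so a homeomorphism $h$ acts on transverse measures, locally by $(h^*\nu)(S)=\nu(\theta S)$. If $\Lambda$ is minimal, all holonomy orbits are dense, so a nonzero transverse measure has full support and no atoms.

Finally, we use the fixed point index on Euclidean neighborhood retracts (ENRs) \cite[VII.5--6]{Dold}. It is additive and multiplicative, and is invariant under homotopies whose fixed points stay in a compact set. For a self-map with relatively compact image it equals the Lefschetz number.

\section{Proof of Theorem \ref{thm:main} and Theorem \ref{thm:measure}.}

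In this section $\dim M=n+1$, and $\Lambda\subset M$ is a minimal $n$-dimensional Cantor lamination that is hyperbolic for $g$.

\subsection{Ordering the Plaques.}

An \emph{interval} of a set $T\subset\R$ is the intersection of $T$ with an interval of $\R$.

\begin{defn}
An \emph{ordered chart} is an open set $O\subset M$ together with a chart $\pi\colon O\cap\Lambda\to T\subset\R$, such that $\pi(Y\cap\Lambda)$ is an interval of $T$ for every connected $Y\subset O$.
\end{defn}

\begin{lem}
Every $x\in\Lambda$ lies in an ordered chart.
\end{lem}
\begin{proof}
We work in Euclidean coordinates near $x$. Let $\phi\colon\R^n\times T\to\Lambda$ parametrize a small chart with $\phi(0,t_0)=x$, and let $D\subset\R^n$ be the closed unit disc. Choose an open ball $B\ni x$ with $\overline B\cap\Lambda\subset\phi(\operatorname{int}D\times T)$. Each $N_t=B\cap\phi(D\times\{t\})$ is an $n$-manifold that is closed in $B$. For $a,b\in B\sm N_t$, let $i_t(a,b)$ be the mod 2 intersection number of the disc $\phi(D\times\{t\})$ with a path in $B$ from $a$ to $b$. It is independent of the path and locally constant in $(t,a,b)$.

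Choose an open disc $D'\subset D$ about $0$ and a clopen set $T'\ni t_0$ with $\phi(D'\times T')\subset B$. Put $P_t=\phi(D'\times\{t\})$. Let $B'\subset B$ be a ball about $x$ with $B'\cap\Lambda\subset\phi(D'\times T')$. Under the Alexander duality
\[\widetilde H_0(B'\sm N_{t_0};\Z_2)\cong H^n_c(B'\cap N_{t_0};\Z_2),\]
the intersection number corresponds to evaluation on the fundamental class, which is surjective. Hence $i_{t_0}(a,b)=1$ for some $a,b\in B'$. Then $i_t(a,b)=1$ for all $t$ in a clopen neighborhood $T''\subset T'$ of $t_0$.

For $t\in T''$, the function $i_t(a,\cdot)$ partitions $B\sm N_t$ into open sets $B^-_t\ni a$ and $B^+_t\ni b$. The segment from $a$ to $b$ meets $N_t$, and does so only in $P_t$. Order $T''$ by the time at which this segment first meets $P_t$.

Suppose $t<t'$. The connected set $P_t$ misses $N_{t'}$ and meets $B^-_{t'}$, so $P_t\subset B^-_{t'}$. After its last visit to $P_{t'}$ the segment lies in $B^+_{t'}$, and so misses $P_t$. That last visit therefore takes place in $B^+_t$, whence $P_{t'}\subset B^+_t$.

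It follows that $t<t'$ if and only if $\phi(0,t)\in B^-_{t'}$, which is an open condition. So the order induces the topology of the compact set $T''$, and we may embed $T''$ in $\R$ preserving the order. Put $U=\phi(D'\times T'')$ and $O=B\sm(\Lambda\sm U)$. If $t<t'<t''$, a connected subset of $O$ meeting $P_t$ and $P_{t''}$ meets both $B^-_{t'}$ and $B^+_{t'}$. Hence it meets $N_{t'}\cap O=P_{t'}$.
\end{proof}

\begin{lem}\label{lem:monotone}
For two ordered charts and $h\in\{\mathrm{id},g,g^{-1}\}$, the map $\theta$ in \eqref{eq:theta} may be taken to be a monotone bijection between clopen intervals.
\end{lem}
\begin{proof}
Let $B\subset O\cap h^{-1}(O')$ be a ball about the given point on which \eqref{eq:theta} holds. Suppose $\theta$ is not monotone on $\pi(B\cap\Lambda)$. Then this set contains distinct $t,t',t''$ such that $t'$ is the middle one of the three, while $\theta t''$ is the middle one of their images. Follow a segment in $B$ from $\pi^{-1}(t)$ to $\pi^{-1}(t')$, and stop when it first meets $\pi^{-1}\{t',t''\}$. The resulting arc $Y$ meets exactly one of these two plaques. If it meets $\pi^{-1}(t'')$, then $\pi(Y\cap\Lambda)$ is not an interval. Otherwise $\pi'(h(Y)\cap\Lambda)$ is not an interval. Thus $\theta$ is monotone near the given point. Being a local homeomorphism, it takes small clopen intervals onto clopen intervals.
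\end{proof}

Fix finitely many ordered charts $(O_i,\pi_i)$, and compact sets $\Lambda_i\subset O_i\cap\Lambda$ whose relative interiors cover $\Lambda$. Place the transversals $T_i$ in disjoint intervals of $\R$, and from now on let $T$ be their union. By compactness we may fix a small $\delta>0$ with the following properties:
\begin{itemize}
\item[---] the closed $2\delta$-neighborhood of $\Lambda_i$ is a compact subset of $O_i$;
\item[---] if $h\in\{\mathrm{id},g,g^{-1}\}$, $x\in\Lambda_i$ and $hx\in\Lambda_j$, then there is a single map $\theta$ as in Lemma \ref{lem:monotone} with
\begin{equation}\label{eq:uniform}
\pi_j\circ h=\theta\circ\pi_i\quad\text{on }\Lambda\cap B(x,\delta).
\end{equation}
\end{itemize}

\subsection{The Transverse Measure.}

The next lemma is a variant of a theorem of Sacksteder \cite{Sack}. For groups acting on Cantor subsets of the line, compare \cite[Section 3]{MM}. We prove the version we need.

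\begin{lem}\label{lem:exists}
If the leaves are simply connected, then $\Lambda$ has a nonzero transverse measure.
\end{lem}
\begin{proof}
Call a holonomy map \emph{simple} if it is a monotone bijection between clopen intervals. By Lemma \ref{lem:monotone}, every holonomy map is locally simple.

Consider the commutative monoid of finite formal disjoint unions of clopen subsets of $T$, modulo cutting into finitely many clopen pieces and moving the pieces by holonomy. Let $e$ be the class of $T$. By Tarski's theorem \cite[Theorem 9.1]{Wagon}, either there is an additive map from this monoid to $[0,\infty]$ taking $e$ to $1$, or $(k+1)e\le ke$ for some $k\ge1$. In the first case the map extends from clopen sets to an invariant Borel probability measure, and we are done.

In the second case $2ke\le ke$. Let $X\subset\R$ consist of $k$ copies of $T$ placed side by side. There are injections $F_0,F_1\colon X\to X$ with disjoint images, and a partition of $X$ into clopen intervals $X_1,\dots,X_N$ on each of which both maps are simple.

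Fix $j_0$ with $2^{j_0}>2N$. Given a nonempty clopen interval $I$, call a word in $F_0,F_1$ \emph{admissible} if, as we apply it to $I$, each letter acts on a subset of a single $X_l$. Choose $I$ so small that all words of length $j_0$ are admissible. Let $a_j$ be the number of admissible words of length $j$. These words take $I$ to pairwise disjoint intervals, at most $N$ of which meet more than one $X_l$. Thus
\[a_{j+1}\ge2(a_j-N),\]
and so $a_j\to\infty$. In particular $I$ has arbitrarily short images under simple maps.

Let $I'\subsetneq I$ be a nonempty clopen interval. By minimality and compactness, every sufficiently short clopen interval is taken into $I'$ by a simple map. We obtain a simple map $\theta$ with domain $I$ and image in $I'$. For $t\in I\sm I'$ the sequence $\theta^{2j}(t)$ is strictly monotone. It converges to a fixed point of $\theta^2$, near which $\theta^2$ is not the identity. This is impossible when the leaves are simply connected.
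\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:measure}.]
The last assertion is Lemma \ref{lem:exists}. The transverse probability measures on $T$ form a nonempty compact convex set, on which $\nu\mapsto g^*\nu/(g^*\nu)(T)$ is continuous. By the Schauder--Tychonoff theorem there is one with $g^*\nu=c\nu$ for some $c>0$. Replacing $g$ by $g^{-1}$ if necessary, assume $c\le1$.

Let $x\in\Lambda_i$ and $S=\Lambda\cap W^u_\delta(x)$. Choose indices with $g^{-k}x\in\Lambda_{i_k}$. Applying \eqref{eq:uniform} $k$ times gives
\[\nu(\pi_iS)=c^k\,\nu(\pi_{i_k}g^{-k}S).\]
The diameter of $\pi_{i_k}g^{-k}S$ tends to $0$, and $\nu$ has no atoms. Hence
\begin{equation}\label{eq:null}
\nu\big(\pi_i(\Lambda\cap W^u_\delta(x))\big)=0\quad\text{for all }x\in\Lambda_i.
\end{equation}

Suppose that some $W^u_\delta(x)$ contains a point $y\notin\Lambda$. Choose $i$ with $x$ in the relative interior of $\Lambda_i$, and a ball $B\subset O_i\sm\Lambda$ about $y$. Every $x'\in\Lambda$ near $x$ lies in $\Lambda_i$ and has $W^u_\delta(x')\cap B\ne\varnothing$. Since $T$ is perfect, we can choose two such points $x',x''$ for which some point of $T$ lies strictly between $\pi_ix'$ and $\pi_ix''$. The set
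\[Y=W^u_\delta(x')\cup B\cup W^u_\delta(x'')\subset O_i\]
is connected. So $\pi_i(Y\cap\Lambda)$ contains a nonempty open subset of $T$, and has positive measure. As $B$ misses $\Lambda$, this contradicts \eqref{eq:null}. Thus $\Lambda$ contains its unstable manifolds and is an attractor.
\end{proof}

\subsection{The Unstable Dimension.}

Assume now that the leaves are contractible and that $\Lambda$ is an attractor for $g$. Since $\Lambda$ is connected, $u=\dim E^u$ is constant. Local unstable manifolds are connected subsets of $\Lambda$, so they lie in plaques. Hence
\begin{equation}\label{eq:bracket}
\pi_i[x,y]=\pi_iy\quad\text{for nearby points $x,y\in\Lambda$ close to $\Lambda_i$.}
\end{equation}
Note also that a compact subset of a leaf meets $\Lambda_i$ in only finitely many plaques.

\begin{lem}\label{lem:core}
There are a leaf $L$, a positive iterate $G$ of $g$ with $G(L)=L$, and a compact set $Q\subset L$, such that every compact $Y\subset L$ satisfies $G^{-k}(Y)\subset Q$ for all large $k$.
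\end{lem}
\begin{proof}
For $0<\eta\le\delta$, let $\Gamma_\eta$ be the set of $x\in\Lambda$ such that $\pi_ix$ is the maximum or the minimum of $\pi_i$ on $\Lambda\cap W^s_\eta(x)$, where $x\in\Lambda_i$. By \eqref{eq:uniform} this does not depend on $i$, and
\begin{equation}\label{eq:gamma}
g^{-1}(\Gamma_\eta)\subset\Gamma_{\min(\delta,\eta/\lambda)}.
\end{equation}

By \eqref{eq:bracket} and compactness, there is $r>0$ such that for each $x\in\Lambda_i$ the set $\pi_i(\Lambda\cap W^s_\delta(x))$ contains all points of $T$ within $r$ of $\pi_ix$. If $x\in\Gamma_\delta$, then $\pi_ix$ is therefore an endpoint of a component of $\R\sm T$ of length at least $r$. There are finitely many such endpoints. So $\Gamma_\delta$ lies in a finite union of sets $\Lambda_i\cap\pi_i^{-1}(t)$, each of which is compact in its leaf.

Take an endpoint of any component of $\R\sm T$, and let $L$ be the leaf containing the corresponding plaque. Holonomy is locally monotone, so every plaque of $L$ corresponds to such an endpoint. By uniform continuity of the $\pi_i$, a compact set $Y\subset L$ lies in some $\Gamma_\eta$. By \eqref{eq:gamma}, $g^{-k}(Y)\subset\Gamma_\delta$ for all large $k$. Since $\Gamma_\delta$ meets finitely many leaves, $L$ is preserved by some iterate $G$. Let $Q$ be the closure of $\Gamma_\delta\cap L$ in $L$.
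\end{proof}

Both $L$ and $E^u|_L$ are orientable, since $L$ is contractible. Replacing $G$ by $G^2$, we may assume that it preserves both orientations.

\begin{lem}\label{lem:one}
The leaf $L$ contains exactly one periodic point.
\end{lem}
\begin{proof}
All periodic points in $L$ lie in $Q$, and by hyperbolicity each $G^k$ fixes finitely many of them. Choose a homotopy contracting $Q$ to a point in $L$, and a relatively compact open set $V\subset L$ containing its image. For large $k$ we have $G^{-k}(\overline V)\subset Q$. Then $G^{-k}|_V$ is homotopic to a constant through maps with values in a fixed compact subset of $V$. So the indices of the fixed points of $G^{-k}|_L$ sum to $1$.

Let $p\in\Lambda_i$ be one of these fixed points, and put
\[K=\{y\in\Lambda\cap W^s_\delta(p)\mid\pi_iy=\pi_ip\}.\]
By \eqref{eq:bracket}, the bracket identifies a neighborhood of $(p,p)$ in $W^u(p)\times K$ with a neighborhood of $p$ in $L$. In these coordinates $G^k$ is a product map.

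On $W^u(p)$ the index of $p$ is the sign of $\det(I-D_pG^k|_{E^u})$, which is $(-1)^u$. For small $\eta$, the set $K\cap W^s_\eta(p)$ is a retract of an open subset of $\R^n$, hence an ENR. The map $G^k$ sends it into a compact subset of itself. A high iterate of this map is null-homotopic, because ENRs are locally contractible. The map is thus nilpotent on reduced homology, so its Lefschetz number is $1$, and this is the index of $p$ in $K$. Hence $p$ has index $(-1)^u$ for $G^k|_L$.

In Euclidean coordinates on $L$ we have $\mathrm{id}-G^{-k}=-(\mathrm{id}-G^k)\circ G^{-k}$. Since $G$ preserves orientation, $p$ has index $(-1)^{n+u}$ for $G^{-k}|_L$. This does not depend on $p$, and the indices sum to $1$. So $G^k$ has exactly one fixed point in $L$ for every large $k$, which proves the lemma.
\end{proof}

\begin{lem}\label{lem:dim}
We have $u=n$.
\end{lem}
\begin{proof}
Let $Z$ be the set of points of $L$ whose forward $G$-orbit is relatively compact in $L$. Applying Lemma \ref{lem:core} to the closure of such an orbit shows that $Z=\bigcap_{k\in\Z}G^k(Q)$. So $Z$ is a compact invariant subset of $L$.

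We claim that if $x\in Z\cap\Lambda_i$, $y\in\Lambda\cap W^s_\delta(x)$ and $\pi_iy=\pi_ix$, then $y\in Z$. Indeed, by \eqref{eq:uniform}, whenever $k\ge0$ and $G^kx\in\Lambda_j$, the point $G^ky$ lies in the plaque of $G^kx$ and within $\delta$ of $\Lambda_j$. Only finitely many plaques occur in this way, and the part of each that is within $\delta$ of $\Lambda_j$ is relatively compact in $L$. This proves the claim.

Since $Z$ is compact in $L$, two points $x,y\in Z$ that are close in $M$ lie in a common plaque. By \eqref{eq:bracket} and the claim, $[x,y]\in Z$. So $Z$ is a locally maximal hyperbolic set for $G$. By Lemma \ref{lem:one}, the chain recurrent set of $G|_Z$ is a single fixed point $p$. Every orbit in $Z$ then converges to $p$ in both directions, and so is chain recurrent. Hence $Z=\{p\}$.

By the claim, the set $K$ in the previous proof lies in $Z$, so $K=\{p\}$. Thus $W^u(p)$ contains a neighborhood of $p$ in $L$, and $u=n$.
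\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}.]
That (b) implies (a) was recalled in Section 2. Assume (a). By Theorem \ref{thm:measure}, after possibly inverting $g$, the set $\Lambda$ is an attractor. By Lemma \ref{lem:dim} we have $\dim E^u=n=\dim\Lambda$, so it is expanding and of codimension 1.

By invariance of domain, the unstable manifolds partition each leaf into open sets. So they coincide with the leaves, and are dense. Given a nonempty open set $V\subset\Lambda$, compactness yields $R$ such that every disc of radius $R$ in a leaf meets $V$. If $U\subset\Lambda$ is open and nonempty, then $g^k(U)$ contains such a disc for all large $k$. Hence $g|_\Lambda$ is mixing.
\end{proof}

\section{Proof of Theorem \ref{thm:three}.}

By Brown's classification \cite[Theorem 1.3]{Brown2}, a mixing hyperbolic attractor $\Lambda$ in a 3-manifold is one of the following: a point, a one-dimensional expanding attractor, a topological 2-torus, a codimension-1 expanding attractor, or all of $M$.

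The case of a point is trivial, and the codimension-1 case is contained in Theorem \ref{thm:main}. If $\Lambda=M$, then $g$ is a codimension-1 Anosov diffeomorphism, and so is mixing \cite{Newhouse}.

If $\Lambda$ is a 2-torus, then $g|_\Lambda$ is expansive, hence conjugate to a hyperbolic toral automorphism \cite{Hiraide,Lewowicz}. So it is mixing, and each $x\in\Lambda$ is an interior point of an arc in $\Lambda\cap W^u_\delta(x)$ and of an arc in $\Lambda\cap W^s_\delta(x)$. One of the two bundles, say $E^u$, is therefore one-dimensional. Then $\Lambda\cap W^u(x)$ is open and closed in $W^u(x)$, and $\Lambda$ is an attractor.

For the rest of this section $\Lambda$ is one-dimensional.

\subsection{The Dynamics Along the Leaves.}

Let $F=E^u_f$ be the line field tangent to the leaves. It is $Dg$-invariant, because $g$ permutes the leaves.

\begin{lem}
Either $F\subset E^s$ everywhere or $F\subset E^u$ everywhere.
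\end{lem}
\begin{proof}
If the first alternative fails, there is a compact arc $J$ in a leaf along which $F\not\subset E^s$. The lengths of the arcs $g^k(J)$ tend to infinity, and the angle between their tangents and $E^u$ tends uniformly to $0$. By minimality these arcs accumulate on every point of $\Lambda$. The second alternative follows by continuity.
\end{proof}

Inverting $g$ if necessary, assume $F\subset E^u$. Then $g^{-1}$ contracts lengths in leaves by the factor $\lambda$. Hence short arcs of leaves lie in local unstable manifolds, and $g|_\Lambda$ is mixing by the argument at the end of Section 3. If $\dim E^u=1$, then $\Lambda$ is an attractor and we are done. Lemma \ref{lem:finite} excludes $\dim E^u=3$. We therefore assume that $\dim E^u=2$ and $\dim E^s=1$.

If $F$ is orientable, let $\widetilde\Lambda=\Lambda$. Otherwise let $\widetilde\Lambda$ be the orientation double cover of $F$. In the latter case, lift $f$ to the double cover of its basin that coorients the stable foliation. Then $\widetilde\Lambda$ is a connected attractor with dense periodic points, and so is mixing. In both cases $g$ lifts to $\widetilde\Lambda$.

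We use the following known dichotomy. \emph{An orientable one-dimensional mixing expanding attractor is homeomorphic either to a solenoid (an inverse limit of circles under covering maps) or to the suspension of a substitution subshift.} Indeed, Williams's presentation by a wedge of circles \cite{W70} exhibits it as the suspension of the Vershik map of a stationary properly ordered Bratteli diagram. Such a map is conjugate to an odometer or to a substitution subshift \cite{DHS}. See also \cite{BD}.

\subsection{The Dynamics Across the Leaves.}

\begin{lem}
The space $\widetilde\Lambda$ is not homeomorphic to a solenoid.
\end{lem}
\begin{proof}
Otherwise there is a finite covering $\iota\colon\Sigma\to\Lambda$ by a solenoid, which we regard as a compact abelian group. The doubling map of $\Sigma$ is a finite covering and acts as zero on $\check H^1(\Sigma;\Z_2)$. Precomposing with it, we may assume that $\iota^*E^s$ is oriented.

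Fix $v\in\Sigma$ close to $0$. For each $a\in\Sigma$, the point $\iota(a+v)$ lies on the surface $W^u_\delta(\iota a)$, on its positive side, or on its negative side. The last two conditions are open in $a$, so the first is closed. The first is also preserved when $a$ moves slightly along its leaf, since short arcs of leaves lie in local unstable manifolds. Leaves are dense, so the first condition holds for all $a$ or for none. As $\Sigma$ is connected, the same alternative holds for every $a$.

Let $H\subset\Sigma$ be a small compact subgroup such that $\Sigma/H$ is a circle. For $a\in H$, let $\tau(a)$ be the point where $W^u_\delta(\iota a)$ crosses the oriented arc $W^s_\delta(\iota0)$. Near $\iota0$ these surfaces are graphs over a common disc, and any two are equal or disjoint. So for $a,v\in H$ the alternative is decided by the order of $\tau(a+v)$ and $\tau(a)$. Taking $a$ at a maximum of $\tau$ excludes the positive side, and taking it at a minimum excludes the negative side.

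Hence $\iota(a+H)\subset W^u_\delta(\iota a)$ for all $a\in\Sigma$. The short arcs of leaves through $a+H$ fill a neighborhood of $a$. By Lemma \ref{lem:finite} the set $\Lambda$ is finite, a contradiction.
\end{proof}

\begin{lem}\label{lem:slide}
For every $\epsilon>0$, if $x,y\in\Lambda$ are close enough, then $W^s_\epsilon(x)$ contains a point $z$ joined to $y$ by an arc of a leaf of length less than $\epsilon$.
\end{lem}
\begin{proof}
We work in $\widetilde\Lambda$, which we now know to be the suspension of a subshift. View its points as tilings of $\R$ by labelled unit intervals, with translation flow $\varphi_t$. Write $x\sim_Ry$ if two tilings agree on $[-R,R]$. Orbit segments of duration $1$ have Riemannian lengths bounded above and below. So some positive iterate $G$ of the lift of $g$ satisfies
\[G(\varphi_tx)=\varphi_{\alpha(x,t)}Gx,\qquad\alpha(x,t)/t\ge2\quad\text{for }|t|\ge1.\]

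Let $0<\kappa<1/4$. By uniform continuity there is $R_0\ge1$ such that $x\sim_{R_0}y$ implies $Gx\sim_1\varphi_sGy$ for some $|s|<\kappa$. The number $s$ is unique and depends continuously on $x$ and $y$.

Suppose $x\sim_Ry$ with $R\ge2R_0$. For $|t|\le R-R_0$ we have $\varphi_tx\sim_{R_0}\varphi_ty$, so
\[\varphi_{\alpha(x,t)}Gx\sim_1\varphi_{s(t)+\alpha(y,t)}Gy.\]
Comparing endpoints of tiles shows that the continuous function $s(t)+\alpha(y,t)-\alpha(x,t)$ is constant modulo $1$. It is therefore equal to $s(0)$. Since $2(R-R_0)\ge R$, we conclude that $Gx\sim_R\varphi_{s(0)}Gy$.

If $x$ and $y$ are close enough, then $y_0=\varphi_sy\sim_Rx$ for some $|s|<\kappa$. Inductively we obtain points
\[y_{k+1}=\varphi_{s_k}Gy_k\sim_RG^{k+1}x,\qquad|s_k|<\kappa.\]
Let $\kappa'$ be the largest length of an orbit segment of duration $\kappa$. Since $G^{-1}$ contracts leaves, the points $G^{-k}y_k$ converge in the leaf of $y$ to a point $z$. The distance along the leaf from $G^kz$ to $y_k$ is at most $\kappa'/(1-\lambda)$ for all $k\ge0$. Taking $\kappa$ small and then $R$ large makes $z$ as close to $y$ in its leaf, and the forward $G$-orbits of $x$ and $z$ as close to each other, as we wish. Projecting to $\Lambda$ gives the lemma.
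\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:three}.]
The point $z$ of Lemma \ref{lem:slide} lies in $\Lambda$ and in $W^u_\epsilon(y)$, so $z=[x,y]$. Thus $\Lambda$ is locally maximal for $g$.

In coordinates, $y-x=(y-z)+(z-x)$. As $d(x,y)\to0$, the direction of the first summand approaches $F$ and that of the second approaches $E^s$. The angle between $F$ and $E^s$ is bounded below. So every limit direction of chords of $\Lambda$ lies in the continuous plane field $F\oplus E^s$. By Whitney's extension theorem, a compact set whose limit chord directions lie in a continuous field of 2-planes is contained in a $C^1$ embedded surface; see \cite[Section 3]{BC}.
\end{proof}

\section{Proof of Theorem \ref{thm:horseshoe} and Theorem \ref{thm:surface}.}

Identify a sequence $x=x_1x_2\dots$ of zeros and ones with the point $\sum2x_k3^{-k}$ of the middle-third Cantor set $C$. For a word $a$ of length $k$, the prefixing map $x\mapsto ax$ is the restriction of an affine map of slope $3^{-k}$.

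\subsection{Two Lemmas.}

\begin{lem}\label{lem:extend}
Let $\Lambda\subset\R^m$, $m\ge2$, be a compact set whose coordinate projections are totally disconnected. Let $h\colon\Lambda\to\Lambda$ be a bijection that agrees, on each piece of a finite clopen partition, with an orientation-preserving affine automorphism. Then there is a compactly supported $C^\infty$ diffeomorphism of $\R^m$ that agrees with each of these affine maps near the corresponding piece.
\end{lem}
\begin{proof}
We can cover $\Lambda$ by the interiors of finitely many disjoint closed boxes of arbitrarily small diameter, each meeting exactly one piece. If the boxes are small, their affine images are also disjoint. Enlarge them slightly to smooth discs. Two orientation-preserving embeddings of a finite disjoint union of $m$-discs in $\R^m$ differ by a compactly supported diffeomorphism \cite[Section 8.3]{Hirsch}.
\end{proof}

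In particular, examples built from Lemma \ref{lem:extend} can be placed in any $m$-manifold.

\begin{lem}\label{lem:cocycle}
Let $h$ be a homeomorphism of a compact space, and let $D$ be a clopen set that each orbit visits at most once. Fix a sign. The linear cocycle over $h$ that equals $\diag(3,1/3)$ off $D$ and
\[A_\pm=\begin{pmatrix}1&1\\\pm1&0\end{pmatrix}\]
on $D$ is uniformly hyperbolic.
\end{lem}
\begin{proof}
For $k\ge0$, put $v^u=(1,\pm9^{-k})$ on $h^{k+1}(D)$ and $v^s=(-9^{-k},1)$ on $h^{-k}(D)$. Wherever they are not yet defined, put $v^u=(1,0)$ and $v^s=(0,1)$. The iterates of $D$ are disjoint clopen sets, so these vector fields are continuous. They are everywhere independent. Off $D$, the cocycle takes $v^u$ to $3v^u$ and $v^s$ to $v^s/3$. On $D$, it takes $v^u$ to $v^u$ and $v^s$ to $\mp v^s$, and this happens at most once along each orbit.
\end{proof}

\subsection{The Examples.}

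\begin{proof}[Proof of Theorem \ref{thm:horseshoe}.]
We work in $\R^4$. In higher dimensions, let both maps divide the additional coordinates by $3$. Put $\Lambda=C^3\times\{0\}$. In the formulas below $i,j\in\{0,1\}$, $x,y,z\in C$ and $w\in\R$, and each formula stands for the corresponding affine map. Define
\[f(ix,\;jy,\;z,\;w)=(x,\;y,\;ijz,\;w/3)\]
and
\begin{align*}
g(0ijx,\;0y,\;z,\;w)&=(x,\;0iy,\;jz,\;3w),\\
g(1x,\;0y,\;z,\;w)&=(x,\;(1y)+w,\;1z,\;w),\\
g(ix,\;1jy,\;z,\;w)&=(x,\;1y,\;0ijz,\;w/3).
\end{align*}
The domains of the three formulas for $g$ partition $\Lambda$. So do their images, which in terms of first digits are $\{y_1=0\}$, $\{y_1=1,z_1=1\}$ and $\{y_1=1,z_1=0\}$. Thus $g$, like $f$, is a bijection of $\Lambda$. All linear parts have positive determinant, so Lemma \ref{lem:extend} extends both maps.

Near $\Lambda$ we have $Df=\diag(3,3,1/9,1/3)$. So $\Lambda$ is hyperbolic for $f$, with local invariant manifolds parallel to the $(x,y)$- and $(z,w)$-planes. Being a product set, $\Lambda$ has local product structure. The restriction $f|_\Lambda$ is the full shift on the four symbols $ij$.

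The derivative of $g$ uniformly expands the vector $e_x$, uniformly contracts $e_z$, and preserves the plane spanned by $e_y$ and $e_w$. In this plane, use the frame $(e_w,e_y)$ on $\{y_1=0\}$ and the frame $(e_y,e_w)$ on $\{y_1=1\}$. Then $Dg$ equals $A_+$ on the domain $D\subset\Lambda$ of the second formula, and $\diag(3,1/3)$ elsewhere. The set $\{y_1=1\}$ is forward invariant, contains $g(D)$ and misses $D$, so each orbit visits $D$ at most once. By Lemma \ref{lem:cocycle}, $\Lambda$ is hyperbolic for $g$.

There are points $\xi,\xi'\in D$ with $\xi'=\xi+se_y$ and $s\ne0$ arbitrarily small. The point $\zeta=\xi+se_w$ is not in $\Lambda$, but for all $k\ge0$
\[g^{-k}\zeta=g^{-k}\xi+3^{-k}se_w,\qquad g^{k+1}\zeta=g^{k+1}\xi'+3^{-k}se_w.\]
Its entire orbit stays within $|s|$ of $\Lambda$. Hence $\Lambda$ is not locally maximal for $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:surface}.]
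Let $o=000\dots$ and $e=100\dots$. Let $S\subset C$ be the set of sequences containing at most one $1$, and $S'$ the set of those containing at most two. Then
\[S=0S\sqcup\{e\},\qquad S'=0S'\sqcup1S=00S'\sqcup01S\sqcup1S.\]
Let $\Lambda\subset\R^2$ be the union of widely separated translates of the four sets
\[X_1=S'\times\{o\},\qquad X_2=X_3=S\times S,\qquad X_4=\{o\}\times S'.\]
Write $(x,y)_k$ for a point in the copy of $X_k$. Define $f$ by $(0x,y)_k\mapsto(x,0y)_k$ for $k=2,3$, and
\begin{align*}
(00x,o)_1&\mapsto(x,o)_1,&(1x,o)_1&\mapsto(x,e)_2,&(01x,o)_1&\mapsto(x,e)_3,\\
(o,y)_4&\mapsto(o,00y)_4,&(e,y)_2&\mapsto(o,1y)_4,&(e,y)_3&\mapsto(o,01y)_4.
\end{align*}
This is a bijection of $\Lambda$. Each piece is the restriction of an affine map with linear part $\diag(3,1/3)$ or $\diag(9,1/9)$. Extend $f$ by Lemma \ref{lem:extend}. Then $\Lambda$ is hyperbolic for $f$, with horizontal and vertical local invariant manifolds. It is locally maximal because each $X_k$ is a product.

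Define $g$ by $(0x,y)_k\mapsto(x,0y)_k$ for $k=1,\dots,4$, and
\[(1x,o)_1\mapsto(x,e)_2,\qquad(e,y)_2\mapsto(y,e)_3,\qquad(e,y)_3\mapsto(o,1y)_4.\]
This is also a bijection of $\Lambda$. Extend it with linear part $A_-$ near $D=\{(e,y)_2\mid y\in S\}$, and $\diag(3,1/3)$ near the other pieces. This is allowed because $A_-(0,1)=(1,0)$ and $\det A_-=1$. Each orbit visits $D$ at most once, so $\Lambda$ is hyperbolic for $g$ by Lemma \ref{lem:cocycle}.

For small nonzero $s\in S$, put $\xi=(e,o)_2$, $\xi'=(e,s)_2$ and $\zeta=\xi+(s,0)$. Then $\zeta\notin\Lambda$, but for all $k\ge0$
\[g^{-k}\zeta=g^{-k}\xi+(3^{-k}s,0),\qquad g^{k+1}\zeta=g^{k+1}\xi'-(0,3^{-k}s).\]
Hence $\Lambda$ is not locally maximal for $g$.
\end{proof}

\end{document}
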